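\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\thC}{\theta_{\CC}}
\newcommand{\thR}{\theta_{\RR}}
\newcommand{\thP}{\theta_{\mathrm{par}}}
\newcommand{\Mend}{\hfill$\vartriangleleft$}

\title{Minimal degree rational curves on real varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the real families of minimal degree rational curves on every embedded
real surface that is covered by rational curves. This proves a conjecture of Lubbes,
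who obtained the classification for $\RR$-rational surfaces. We give a closed formula
for the minimal degree, and show that it is attained by a curve with a real
parametrization through a general point of each connected component of the real locus.
On a real variety of dimension $n$ with a smooth real point and arbitrary singularities,
we show that a minimal family of such curves has dimension at most $3n-3$.
The circles on the $n$-sphere attain this bound.
\end{abstract}

\tableofcontents

\section{Introduction}

The rational curves of lowest degree that cover a variety are its substitute for lines.
Over the real numbers these curves may be invisible. The two rulings of the unit sphere
are exchanged by complex conjugation, and their place is taken by the circles, which have
twice the degree and move in a much larger family. One would like to know how often this happens.

Lubbes \cite[Theorem~1 and Corollary~1]{Lub} answered this question for surfaces that are
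rational over $\RR$, and conjectured that the rationality hypothesis is unnecessary.
Theorem~\ref{thm:cls} proves this conjecture. It classifies the \emph{minimal families}
(see \S\ref{sec:fam}) with no hypothesis on the singularities or on the real locus, and it
computes their degree. Its main consequences are the following.

\begin{corollary}
\textbf{(minimal families on real surfaces)}
\label{cor:cls}
\\
Let $X\subset\PP^N$ be a real surface that is covered by complex rational curves.
Then $X$ has a minimal family, and the following hold.
\begin{itemize}[topsep=0pt,itemsep=0pt]
\item[\textbf{a)}]
A minimal family has dimension $1$, $2$ or $3$, and canonical degree $-2$, $-3$ or $-4$
respectively. The dimension is $3$ if and only if the normalization of $X$ is isomorphic to the sphere.
\item[\textbf{b)}]
A minimal family that is not of least degree over $\CC$ is complete, and its general
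member on the minimal resolution is smooth.
\item[\textbf{c)}]
If $X$ is not $\RR$-rational, then each minimal family has dimension $1$ and is of least degree over $\CC$.
\item[\textbf{d)}]
Every real point outside a proper Zariski closed subset of $X$ lies on a real member of a
minimal family that is smooth at this point. This member has a real parametrization.
\end{itemize}
\end{corollary}

Part d) does not follow formally from the existence of a real family. Such a family need not
have real members, and these need not visit every component of the real locus.

In \S\ref{sec:high} we pass to real varieties of any dimension $n$ with a smooth real point.
By Theorem~\ref{thm:bound}, insisting on real parametrizations at most doubles the minimal degree,
and the minimal families then have dimension at most $3n-3$. Equivalently, their canonical degree
is at least $-2n$. This is sharp for every $n$, and it is the real counterpart of Mori's bound $-(n+1)$.
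We expect that the sphere is the only extremal variety up to normalization. For $n=2$ this is
Corollary~\ref{cor:cls}. For $n\geq3$ we prove it only for smooth varieties on which the
family has least degree among the complex families that join two general points
(Theorem~\ref{thm:sphere}). We were not able to remove these two conditions.

The classification in \cite{Lub} follows a chain of adjoint surfaces, which may end at a weak del Pezzo
surface. We continue instead until we reach a real Mori fiber space. A single identity,
\eqref{eqn:deg}, then controls the degrees of all families. Only two kinds of smooth del Pezzo
surfaces require a construction, and we obtain their curves by maximizing functions on the
components of the real locus.

The complex classification is due to Lubbes and Schicho \cite{LS,Lub2}. The lists of classes in
Theorem~\ref{thm:cls} are those that Lubbes found for $\RR$-rational surfaces, and
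\eqref{eqn:deg} is a summed form of his comparison of degrees along an adjoint chain.
Real rational curves on smooth del Pezzo surfaces have been studied through Welschinger
invariants \cite{IKS,Shu}. In particular, Finashin and Kharlamov \cite{FK} count with signs
the curves of canonical degree $-2$ on del Pezzo surfaces of degree one. Lemmas~\ref{lem:dp2}
and~\ref{lem:dp1} are elementary existence statements for curves of this kind, valid on every real
component. Real del Pezzo surfaces of degree one were recently shown to be unirational
\cite{CLOP}. We do not use these results. The sources of the methods in \S\ref{sec:high} are named there.

\section{Preliminaries}

\subsection{}
\label{sec:real}

A \emph{real variety} is an irreducible complex projective variety with an antiholomorphic
involution $\sigma$. Points and curves are complex, unless we call them real.
If a smooth real variety has a real point, then its real points are Zariski dense.
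The \emph{$n$-sphere} is the quadric
\[
\Sph^n=\{x_0^2=x_1^2+\dots+x_{n+1}^2\}\subset\PP^{n+1}.
\]
It is the only smooth real quadric of dimension $n$ that has real points but no real lines.

\subsection{}
\label{sec:fam}

Let $X\subset\PP^N$ be a real variety of dimension $n\geq2$ that is covered by rational curves.
Fix a real resolution $Y\to X$, the minimal one if $n=2$. Let $h$ be the pullback of the
hyperplane class and let $k$ be the canonical class of $Y$.

A \emph{family} is an irreducible component $F$ of the space of integral rational curves on $Y$
whose members cover a dense subset of $Y$. We write $f$ for the numerical class of its members.
The \emph{degree} of $F$ is $h\cdot f$ and its \emph{canonical degree} is $k\cdot f$.
A rational curve is \emph{free} (\emph{very free}) if the pullback of $T_Y$ to its normalization
is nef (ample). We use the following facts from \cite[II.3]{Kol}.
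\begin{itemize}[topsep=0pt,itemsep=0pt]
\item[(F1)]
A general member of a family $F$ is free. The class $f$ is nonnegative on effective divisors,
$k\cdot f\leq-2$ and $\dim F=-k\cdot f+n-3$. A free curve belongs to exactly one family.
\item[(F2)]
Given $d$, every rational curve of degree at most $d$ through a general point is free.
Given also $z\in Y$, every such curve through $z$ and a general point is very free.
A family joins two general points if and only if its general member is very free.
\end{itemize}
Here ``general'' means ``in a dense Zariski open set''. This is possible because $h$ is big,
so that only a bounded set of curves is involved.

We call $F$ \emph{real} if $\sigma(F)=F$, and \emph{minimal} if it has least degree among the real families.
We call $F$ \emph{parametrized} if it has a free member whose normalization is a real morphism
$\PP^1\to Y$, where $\PP^1$ has its standard real structure.
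In that case $F$ is real and such members are Zariski dense in it. We denote by
\[
\thC\leq\thR\leq\thP
\]
the least degrees of all families, of real families and of parametrized families.
If $n=2$, we call $F$ \emph{complete} if it is dense in a complete linear system.
In \cite{Lub} subfamilies of our families are allowed as well. This changes neither $\thR$ nor the
set of classes of minimal families.

\subsection{}
\label{sec:mmp}

Let $n=2$. Then $h$ is real, nef and big, and it is positive on every $(-1)$-curve.
A pair $(Y,h)$ with these properties, where $Y$ is a smooth real surface covered by rational
curves, is called a \emph{ruled pair} \cite{Lub}. Nothing else about $(Y,h)$ is used until the end
of the proof of Theorem~\ref{thm:cls}.

\begin{proposition}
\textbf{(reduction to a Mori fiber space)}
\label{prp:mmp}
\\
There exist $\tau>0$ and a real morphism $\mu\colon Y\to Z$ onto a smooth surface, composed of blowups of real
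points and of pairs of conjugate points, with the following properties.
Let $e_1,\dots,e_r$ be the total exceptional classes in the order of blowup, and let $m_i:=h\cdot e_i$.
Then $\tau\geq m_1\geq\dots\geq m_r>0$ and
\begin{equation}
\label{eqn:adj}
h+\tau k=\mu^*p+\sum_{i=1}^r(\tau-m_i)e_i,\qquad p:=\mu_*(h+\tau k).
\end{equation}
Either $Z$ is a real conic bundle over a curve and $p$ is a nonnegative multiple of the
fiber class, or $p=0$ and $Z$ is a del Pezzo surface of real Picard number one.
\end{proposition}

\begin{proof}
We run the real minimal model program \cite[Section~1]{Kol2} with scaling of $h$.
Put $Y_0=Y$ and $t_0=0$. Suppose that $Y_j$ has been constructed, that $h_j$ and $k_j$ are the
pushforwards of $h$ and $k$, and that $h_j+t_jk_j$ is nef.
Let $t_{j+1}\geq t_j$ be maximal such that $h_j+t_{j+1}k_j$ is nef.

Each $k_j$-negative real extremal ray is spanned by some $C+\sigma(C)$ with $0<-k_j\cdot C\leq3$.
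The class $h_j$ is nef and big, so only finitely many classes of irreducible curves have bounded degree.
Hence $h_j+t_{j+1}k_j$ vanishes on one of these rays, and we contract it.

If the contraction is birational, then it contracts a real $(-1)$-curve or two disjoint conjugate
$(-1)$-curves. These have $h_j$-degree $t_{j+1}$, which is therefore the corresponding $m_i$.
It is positive, because $h$ is positive on the $(-1)$-curves of $Y$.
If the contraction is not birational, we stop with $Z:=Y_j$ and $\tau:=t_{j+1}$, which is
positive since $h_j$ is big. Then $p$ is nef and vanishes on the contracted ray, so it is as stated.
Finally, \eqref{eqn:adj} follows from $h=\mu^*\mu_*h-\sum m_ie_i$ and $k=\mu^*k_Z+\sum e_i$.
\end{proof}

For the class $f$ of any family, \eqref{eqn:adj} gives
\begin{equation}
\label{eqn:deg}
h\cdot f=\tau\,(-k\cdot f)+\mu^*p\cdot f+\sum_{i=1}^r(\tau-m_i)\,(e_i\cdot f).
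\end{equation}
All terms are nonnegative by (F1), and thus $\thC\geq2\tau$.

The next result goes back to Comessatti. See \cite[VI.4.6]{Sil} and \cite[Theorems~1.9 and~2.2]{Kol2}.

\begin{proposition}
\textbf{(real Picard number one)}
\label{prp:com}
\\
A real del Pezzo surface of real Picard number one is $\PP^2$, or $\Sph^2$, or a surface of degree two whose real
locus consists of four spheres, or a surface of degree one whose real locus consists of four
spheres and a real projective plane.
\end{proposition}

We write $\bar e_i:=\sigma_*e_i$. Thus $\bar e_i=e_i$ if and only if the $i$-th center is real.
Let $a_1\geq a_2$ be the two largest of the $m_i$ at real centers. Let $c_1\geq c_2$ be the two largest
of the $m_i$ at conjugate pairs of centers, each pair counted once. Missing values are set to $0$. We define
\begin{equation}
\label{eqn:theta}
\Theta:=
\begin{cases}
\min\{\,3\tau-a_1,\ 6\tau-2c_1-2c_2\,\} & \text{if } Z=\PP^2,\\
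4\tau-\max\{\,a_1+a_2,\ 2c_1\,\} & \text{if } Z=\Sph^2,\\
2\tau & \text{otherwise.}
\end{cases}
\end{equation}
If $Z=\PP^2$, then $e_0$ denotes the pullback of the class of lines, and $h=3\tau e_0-\sum m_ie_i$.
If $Z=\Sph^2$, then $\ell_0,\ell_1$ denote the pullbacks of the two conjugate rulings, $q:=\ell_0+\ell_1$,
and $h=2\tau q-\sum m_ie_i$.

\section{Classification of minimal families}
\label{sec:min}

\subsection{}

We first construct real curves of degree at most $\Theta$. For the anticanonical models of
del Pezzo surfaces see \cite[Chapter~8]{Dol}. By adjunction and the Hodge index theorem, an integral
curve of anticanonical degree one on a del Pezzo surface $Z$ is a $(-1)$-curve, unless $k_Z^2=1$ and the
curve lies in $|-k_Z|$.

\begin{lemma}
\textbf{(degree two)}
\label{lem:dp2}
\\
Let $Z$ be a surface of degree two as in Proposition~\ref{prp:com}, and let $x$ be a real point on
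no $(-1)$-curve. Then $|-k_Z|$ contains an integral real rational curve through $x$ that is smooth at $x$.
\end{lemma}

\begin{proof}
The system $|-k_Z|$ defines a double cover of $\PP^2$. Its members through $x$ form a real pencil with at most
two base points. Choose a component $L$ of $Z(\RR)$ that contains no base point.
The pencil defines a smooth map from $L$ to the circle $\PP^1(\RR)$. As $L$ is a sphere, this map
lifts to a real valued function. Let $y\in L$ be a point where the lift is maximal.
The member $C$ of the pencil through $y$ is real and singular at $y$.

If $C$ were not integral, then it would be a sum of two $(-1)$-curves, one of them through $x$.
So $C$ is integral of arithmetic genus one. Hence it is rational and $y\neq x$ is its only singular point.
\end{proof}

\begin{lemma}
\textbf{(degree one)}
\label{lem:dp1}
\\
Let $Z$ be a surface of degree one as in Proposition~\ref{prp:com}. Let $x$ be a real point that is on
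no $(-1)$-curve and is not the base point $o$ of $|-k_Z|$.
Then $|-2k_Z|$ contains an integral real rational curve through $x$ that is smooth at $x$.
\end{lemma}

\begin{proof}
The surface has a real equation
\[
w^2=u^3+A_2(s,t)\,u^2+A_4(s,t)\,u+A_6(s,t)
\]
in $\PP(1,1,2,3)$, where $s,t,u,w$ have weights $1,1,2,3$. The point $o$ is given by $s=t=0$, and $u(o)\neq0$.
After a real linear change of $s,t$ we have $s(x)=0$ and $t(x)\neq0$. After adding a real multiple of $t^2$ to $u$
we also have $u(x)=0$.

Let $L_1,\dots,L_4$ be the components of $Z(\RR)$ that do not contain $o$.
A real member of $|-k_Z|$ is a Weierstrass cubic. Its real locus has at most two connected components,
and one of them contains $o$. It therefore meets at most one $L_i$.
So the images of the $L_i$ under $(s:t)$ are pairwise disjoint, and we may assume that $s$ does not vanish
on $L_1\cup L_2$. Then $T:=t/s$ and $U:=u/s^2$ are smooth functions on $L_1\cup L_2$, and $T(L_1)$ and $T(L_2)$ are
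disjoint compact intervals, say with $T(L_1)$ on the left.

For $i=1,2$ and $\beta\in\RR$ put
\[
M_i(\beta):=\max_{L_i}\,(U-\beta T).
\]
These functions are continuous. We have $M_1(\beta)>M_2(\beta)$ for $\beta\gg0$, and
$M_1(\beta)<M_2(\beta)$ for $\beta\ll0$. Choose $\beta$ such that both take the same value $\gamma$, and consider
\[
C:=\{\,u=\beta st+\gamma s^2\,\}\in|-2k_Z|.
\]
This real curve contains $x$ but not $o$. It is singular at a point of $L_1$ and at a point of $L_2$, namely
where the two maxima are attained.

Suppose that $C$ is not integral. Then it is a sum of two curves of anticanonical degree one.
Neither contains $o$, so both are $(-1)$-curves, contrary to the choice of $x$.
Thus $C$ is integral of arithmetic genus two. It follows that $C$ is rational and has no singular points
besides the two that we found. These differ from $x$, since $s(x)=0$.
\end{proof}

\begin{proposition}
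\textbf{(existence)}
\label{prp:ex}
\\
Every real point $x$ outside a proper Zariski closed subset of $Y$ lies on an integral real rational curve of degree
at most $\Theta$ that is smooth at $x$. Moreover, $\thR\leq\Theta$, also if $Y$ has no real points.
\end{proposition}

\begin{proof}
We identify $x$ with its image in $Z$. If $C\subset Z$ has multiplicity $n_i$ at the $i$-th center,
then its strict transform has degree $(p-\tau k_Z)\cdot C-\sum m_in_i$.

If $Z$ is a conic bundle, then its fibers form a real family of degree $2\tau$, and we take the fiber through $x$.
If $Z$ is a del Pezzo surface of degree two or one, then we take the curve of Lemma~\ref{lem:dp2} or
Lemma~\ref{lem:dp1}. It has degree at most $2\tau$.

For the remaining cases, note that a real center never lies over a non-real one.
So the first real center is a point of $Z$. The second is a point of $Z$ or a real tangent direction at the first.

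Let $Z=\PP^2$. If $\Theta=3\tau-a_1$, we take a real line through $x$ and the first real center, if there is one.
Otherwise
\begin{equation}
\label{eqn:con}
2(\tau-c_1)+2(\tau-c_2)<\tau-a_1.
\end{equation}
This implies $c_2>a_1$, so the first four centers form two conjugate pairs.
By \eqref{eqn:con} we also have $h\cdot(e_0-e_1-\dots-e_4)<0$. As $h$ is nef, no line passes through all four centers.
A line through three of them contains two conjugate points of $\PP^2$, so it is real and passes through the fourth.
Hence no three are collinear. The four centers are either four points, or two points with a tangent
direction at each. In both cases the conics through them form a real pencil with smooth general member.
The member through $x$ has degree at most $6\tau-2c_1-2c_2$.

Let $Z=\Sph^2$. If $a_1+a_2\geq2c_1$, we take a circle through $x$ and the first two real centers, as far as
these exist. Its degree is at most $4\tau-a_1-a_2$.
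Now let $2c_1>a_1+a_2$, and let $e_i,\bar e_i$ belong to the first conjugate pair of centers.
All earlier exceptional curves are real. If one of them contained a center of the pair, then it would contain both.
Some class $e_j-e_i-\bar e_i$ with $\bar e_j=e_j$ would then be effective, which gives $a_1\geq2c_1$.
So the pair consists of two points of $\Sph^2$. They span a real line, which is not contained in $\Sph^2$ and
therefore lies on at most two tangent planes. The plane spanned by this line and $x$ cuts out a smooth real conic
of degree at most $4\tau-2c_1$.

It remains to show that $\thR\leq\Theta$ when $Z$ is not a conic bundle. Then $Y$ has real points by
Proposition~\ref{prp:com}. The curve through a general real point is free by (F2). The unique family that
contains it is real.
\end{proof}

\subsection{}

For the lower bound we only need that the class of the family is invariant.
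If $f$ is such a class, we put $b_i:=e_i\cdot f\geq0$. We say that a real center or a conjugate pair of centers
\emph{occurs} if its $b_i$ is positive.

\begin{lemma}
\textbf{(blowups of the plane)}
\label{lem:plane}
\\
Let $Z=\PP^2$ and $\Theta>2\tau$. Let $f=\sigma_*f$ be the class of a family with $h\cdot f\leq\Theta$.
Then $h\cdot f=\Theta$, and $f$ is $e_0$, or $e_0-e_i$ for a real center, or $2e_0-e_i-\bar e_i-e_j-\bar e_j$ for two
distinct conjugate pairs.
\end{lemma}

\begin{proof}
Write $f=de_0-\sum b_ie_i$, so that $-k\cdot f=3d-\sum b_i$.
For a conjugate pair, the class $e_0-e_j-\bar e_j$ is effective by Riemann--Roch, and thus $2b_j\leq d$.
Since $\Theta>2\tau$, we have $a_1<\tau$ and $c_2<\tau$. So $m_i<\tau$ for all centers outside at most one conjugate pair.

Suppose that a real center $e_i$ occurs. By \eqref{eqn:deg} we have $h\cdot f\geq2\tau+(\tau-a_1)\geq\Theta$,
so equality holds. This forces $k\cdot f=-2$ and $b_i=1$, and no other center with $m_j<\tau$ occurs.
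Hence $3d-1-2b=2$ for some $b$ with $0\leq2b\leq d$. It follows that $d=1$ and $f=e_0-e_i$.

Suppose that no real center occurs and that at least two pairs do. Take the two occurring pairs with the largest $m_i$.
By \eqref{eqn:deg} we have $h\cdot f\geq2\tau+2(\tau-c_1)+2(\tau-c_2)\geq\Theta$, so equality holds.
This forces $k\cdot f=-2$, the second of these pairs has multiplicity one, and no third pair occurs.
Hence $3d-2b-2=2$ with $0<2b\leq d$. It follows that $d=2$ and $b=1$.

In the remaining case $f=de_0-b(e_j+\bar e_j)$ with $0\leq 2b\leq d$. Then $2\tau d\leq h\cdot f\leq\Theta\leq3\tau$.
So $d=1$, $f=e_0$ and $h\cdot f=3\tau=\Theta$.
\end{proof}

\begin{lemma}
\textbf{(blowups of the sphere)}
\label{lem:sph}
\\
Let $Z=\Sph^2$ and $\Theta>2\tau$. Let $f=\sigma_*f$ be the class of a family with $h\cdot f\leq\Theta$.
Then $h\cdot f=\Theta$, and $f$ is $q$, or $q-e_i$ for a real center, or $q-e_i-e_j$ for two real centers or a
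conjugate pair. If $f=q$, then $r=0$.
\end{lemma}

\begin{proof}
By invariance $f=dq-\sum b_ie_i$, so that $-k\cdot f=4d-\sum b_i$. The class $\ell_0-e_i$ is effective, and thus $b_i\leq d$.
Since $\Theta>2\tau$, we have $a_2<\tau$ and $c_1<\tau$. So $m_i<\tau$ for all centers except at most one, which is real.

Suppose that a conjugate pair occurs. By \eqref{eqn:deg} we have $h\cdot f\geq2\tau+2(\tau-c_1)\geq\Theta$.
Equality forces $k\cdot f=-2$, the pair has multiplicity one, and no other center with $m_j<\tau$ occurs.
Hence $4d-2-b=2$ with $0\leq b\leq d$. It follows that $d=1$ and $b=0$.

Suppose that no pair occurs and that at least two real centers do. Take the two with the largest $m_i$.
Then $h\cdot f\geq2\tau+(\tau-a_1)+(\tau-a_2)\geq\Theta$.
Equality forces $k\cdot f=-2$, the second center has multiplicity one, and no third center occurs.
Hence $4d-b-1=2$ with $0<b\leq d$. It follows that $d=b=1$.

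In the remaining case $f=dq-be_i$ with $e_i$ real and $0\leq b\leq d$. Then $h\cdot f\geq d(4\tau-a_1)\geq d\Theta$,
so $d=1$ and $h\cdot f=\Theta$. If $f=q$, then $\Theta=4\tau$. Thus $a_1=c_1=0$, which means that $r=0$.
\end{proof}

\subsection{}

Let $W$ be the blowup of $Z$ in the centers with $m_i=\tau$. These centers come first, so $\mu$ factors through $W$.
If $p=0$, then the pushforward of $h$ to $W$ is $-\tau k_W$, and thus $W$ is a weak del Pezzo surface.

\begin{theorem}
\textbf{(classification of real minimal families)}
\label{thm:cls}
\\
Let $(Y,h)$ be any ruled pair, and let $\tau$, $Z$, $p$ and $\Theta$ be as in \S\ref{sec:mmp}.
Then $\thR=\Theta$, and the class $f$ of each minimal family satisfies one of the following.
\begin{enumerate}[topsep=0pt,label=(\roman*)]
\item
$\thR=\thC=2\tau$ and $k\cdot f=-2$. If $p\neq0$, then $f$ is the fiber class of $Z$.
If $p=0$, then $f$ is the pullback of one of these classes on $W$:
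\begin{itemize}[topsep=0pt,itemsep=0pt]
\item the fiber class of a conic bundle,
\item $-k_W$, where $k_W^2=2$,
\item $-k_W+e$, where $k_W^2=1$ and $e^2=k_W\cdot e=-1$,
\item $-2k_W$, where $k_W^2=1$.
\end{itemize}
\item
$Z=\PP^2$ and $f\in\{\,e_0,\ e_0-e_i,\ 2e_0-e_i-\bar e_i-e_j-\bar e_j\,\}$ as in Lemma~\ref{lem:plane}.
\item
$Z=\Sph^2$ and $f\in\{\,q,\ q-e_i,\ q-e_i-e_j\,\}$ as in Lemma~\ref{lem:sph}.
\end{enumerate}
If $Y$ is not $\RR$-rational, then (i) holds.
Every real point outside a proper Zariski closed subset of $Y$ is a smooth point of a real member of a minimal
family. In particular, $\thP=\thR$ if $Y$ has real points.
\end{theorem}

\begin{proof}
We have $\thR\leq\Theta$ by Proposition~\ref{prp:ex}. If $\Theta>2\tau$, then $Z$ is $\PP^2$ or $\Sph^2$, so $Y$ is $\RR$-rational.
In this case Lemmas~\ref{lem:plane} and~\ref{lem:sph} show that $\thR=\Theta$ and that (ii) or (iii) holds.

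Suppose that $\Theta=2\tau$. By \eqref{eqn:deg} we have $\thC=\thR=2\tau$, and
\[
k\cdot f=-2,\qquad \mu^*p\cdot f=0,\qquad e_i\cdot f=0\ \text{ whenever } m_i<\tau.
\]
If $p\neq0$, then the members of the family lie in fibers, so $f$ is the fiber class.
Let $p=0$. Then $f$ is the pullback of a class on $W$, which we also denote by $f$.
The number $f^2$ is nonnegative, it is even by adjunction, and $f^2k_W^2\leq4$ by the Hodge index theorem.
If $f^2=0$, then the members are smooth and are the fibers of a conic bundle.
If $f^2k_W^2=4$, then $f$ is proportional to $k_W$, which gives the second and the fourth class.
The only other possibility is $f^2=2$ and $k_W^2=1$. Then $e:=f+k_W$ satisfies $e^2=k_W\cdot e=-1$.

Finally, the curve of Proposition~\ref{prp:ex} through a general real point is free.
Its family is real and has degree at most $\Theta$, so it is minimal. The normalization of the curve is a real
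curve of genus zero with a real point, and is therefore $\PP^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cls}]
Parts c) and d) are contained in Theorem~\ref{thm:cls}, since $\dim F=-k\cdot f-1$.

a) The listed classes have canonical degree $-2$, except for $e_0$ and $q-e_i$, which have $-3$, and $q$, which has $-4$.
If $f=q$, then $Y=\Sph^2$ by Lemma~\ref{lem:sph}. Then $h$ is ample, so $Y$ is the normalization of $X$.
Conversely, if $Y=\Sph^2$, then $r=0$, $\Theta=4\tau$ and $f=q$.

b) Here (ii) or (iii) holds. So $Y$ is rational and $f$ has arithmetic genus zero. Every integral curve in $|f|$ is then
smooth and rational, and thus the family is dense in $|f|$.
\end{proof}

\begin{remark}
\textbf{(the conjecture in its original form)}
\\
Theorem~1 of \cite{Lub} assumes that $X$ is $\RR$-rational, or that the last pair $(Y_\ell,h_\ell)$ of its adjoint chain
has a minimal family of canonical degree $-2$. This assumption always holds.
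Indeed, suppose that $X$ is not $\RR$-rational. If $h_\ell$ is big, then we apply Theorem~\ref{thm:cls} to $(Y_\ell,h_\ell)$.
Otherwise $h_\ell$ is a multiple of the fiber class of a ruling \cite[Proposition~1]{Lub}, and the fibers form the required family.
\Mend
\end{remark}

\section{Minimal families in higher dimension}
\label{sec:high}

In this section $X$ is a real variety of dimension $n\geq2$ that is covered by rational curves and has a smooth real point.
We replace $X$ by its normalization, on which $h$ is ample, and we identify curves on $Y$ with their images in $X$.
We write $\theta:=\thC$, and we call a rational curve of degree $\theta$ a \emph{$\theta$-curve}.

The numbers $\thR$ and $\thP$ can differ when $n\geq3$. The lines on $\Sph^n$ then form a real family without real
members, so that $\thR=1$ and $\thP=2$. Our bound covers both notions of minimality.

Let $X^\circ\subset X$ be a dense open set over which $Y\to X$ is an isomorphism, and such that each rational curve of
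degree at most $2\theta$ that meets $X^\circ$ is free. Such a curve has degree at least $\theta$.
We use the projective moduli spaces of stable maps of genus zero \cite{FP}.

\subsection{}

The first lemma is the smoothing technique of Koll\'ar \cite{Kol3}.

\begin{lemma}
\textbf{(doubling)}
\label{lem:double}
We have $\thP\leq2\theta$.
\end{lemma}

\begin{proof}
Choose a real point $x\in X^\circ$ and the normalization $g\colon(\PP^1,0)\to(Y,x)$ of a $\theta$-curve.
If this pointed map is isomorphic to its conjugate $\bar g$, then it is defined over $\RR$, because it has no automorphisms.
In that case $\thP=\theta$.

Otherwise, take a copy of $\PP^1$ that is contracted to $x$ and marked at $\infty$, and attach $g$ and $\bar g$ at $\pm\sqrt{-1}$.
This stable map to $Y$ is real and has no automorphisms. Since $g$ and $\bar g$ are free, it is a smooth point of the
moduli space, and it deforms to free maps with irreducible domain. The real points are Zariski dense in its component.
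So there is a free real map of degree $2\theta$ whose domain is a smooth conic with a real marked point.
Its image belongs to a parametrized family.
\end{proof}

For points $x\neq y$, we consider stable maps with two markings that are sent to $x$ and $y$.
We call such a map \emph{broken} if the markings lie on different components.
The next lemma is a well-known form of Mori's bend-and-break; see \cite{JLR} for a more general one.

\begin{lemma}
\textbf{(bend and break)}
\label{lem:bb}
\begin{itemize}[topsep=0pt,itemsep=0pt]
\item[\textbf{a)}]
Consider a complete irreducible curve of such stable maps, whose general point has irreducible domain and is
birational onto its image. Then this curve contains a broken map.
\item[\textbf{b)}]
A broken map has two distinct non-contracted components whose images contain $x$ and $y$ respectively.
\end{itemize}
\end{lemma}

\begin{proof}
a) After base change and resolution we obtain a smooth ruled surface $S\to B$ with a morphism to $X$. It has disjoint sections
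$s_1,s_2$ that are contracted to $x,y$. The image of $S$ is a surface, so $h^2>0$ on $S$.
If no member is broken, then $s_1-s_2$ is orthogonal to all components of fibers, and so it is numerically a multiple of the
fiber class. As $h\cdot s_1=h\cdot s_2=0$, this multiple is zero. Then $s_1^2=s_1\cdot s_2=0$, which contradicts
the Hodge index theorem.

b) If a marking lies on a contracted component, then the maximal contracted subtree around it does not contain the other marking.
By stability this subtree meets at least two non-contracted components. The claim follows.
\end{proof}

For $x\in X^\circ$, let $D_x$ be the union of the $\theta$-curves through $x$.
A stable map of degree $\theta$ through $x$ has only one non-contracted component, and this is birational onto a $\theta$-curve.
Together with Lemma~\ref{lem:bb}, this gives the following.
\begin{itemize}[topsep=0pt,itemsep=0pt]
\item[(F3)]
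The set $D_x$ is closed, and each of its irreducible components contains $x$.
For every $w\neq x$, only finitely many $\theta$-curves contain $x$ and $w$.
Hence the $\theta$-curves through $x$ depend on $\dim D_x-1$ parameters.
A family of degree $\theta$ has dimension at most $2n-2$, with equality if and only if it joins two general points.
\end{itemize}

If $X$ is smooth, then the hypothesis of the next lemma implies that $X$ is a projective space \cite{CMS,Keb}.
We need the singular case as well. For related results on tangent maps, see \cite{HM}.

\begin{lemma}
\textbf{(curves with a given tangent)}
\label{lem:tan}
\\
If two general points of $X$ are joined by a $\theta$-curve, then a general tangent direction at a general point is tangent to exactly
one $\theta$-curve. In particular, $\thP=\theta$.
\end{lemma}

\begin{proof}
Consider a family of degree $\theta$ that joins two general points. The locus in $X$ over which $Y\to X$ is not an isomorphism has
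dimension at most $n-2$. The members through a general point depend on $n-1$ parameters, so by (F3) a general member avoids this locus.
A general member is also very free, of canonical degree $-(n+1)$. So it is immersed, with normal bundle $\cO(1)^{n-1}$.
At such a curve two maps are \'etale: the map from pointed curves to tangent directions, and the evaluation at two distinct points.
Other families of degree $\theta$ have smaller dimension. Hence a general tangent direction is tangent to at least one
$\theta$-curve, and all these curves are general members of families as above.

Suppose that two such curves $C\neq C'$ have the same general tangent direction at a point.
Let $g\colon\PP^1\to C$ be the normalization, let $g(z_0)$ be this point, and fix an isomorphism $N_g\cong\cO(1)^{n-1}$.
Choose a smooth point $x_0$ of $C'$ in $X^\circ\setminus C$.
For $(z,x)$ in a small polydisc around $(z_0,x_0)$ in $\PP^1\times X$, there is a unique $\theta$-curve $C_{z,x}$ near $C'$ through $g(z)$ and $x$.
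Let $u_1(z,x),\dots,u_{n-1}(z,x)$ be the components in $N_g$ of a nonzero tangent vector of $C_{z,x}$ at $g(z)$.

\textit{Claim: for fixed $x$ and $j$, the function $z\mapsto u_j(z,x)$ vanishes everywhere or nowhere.}
The curves $C_{z,x}$, together with the parameter $z$, lie in a complete irreducible curve of two-pointed stable maps.
Let $B$ be its normalization, and let $b$ be the degree of the induced map $\beta\colon B\to\PP^1$.
Since $x\in X^\circ\setminus C$, all these stable maps have irreducible domain. So they form a $\PP^1$-bundle $S\to B$ with disjoint sections $s_1,s_2$.
The first is contracted to $x$, and the second is mapped to $C$ by $g\circ\beta$.
The class $h-\theta s_2$ is orthogonal to $s_1$ and to the fibers, so it is numerically zero.
Therefore $\theta s_2^2=h\cdot s_2=\theta b$, and the line bundle $T_{S/B}|_{s_2}$ has degree $b$.
The $u_j$ are local expressions for the components of
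\[
T_{S/B}|_{s_2}\longrightarrow\beta^*N_g\cong\bigl(\beta^*\cO(1)\bigr)^{n-1}.
\]
Each component is a map between line bundles of degree $b$, so it is zero or an isomorphism. This proves the claim.

For $x\in C'$ near $x_0$ we have $C_{z_0,x}=C'$, and thus $u_j(z_0,x)=0$ for all $j$.
By the claim, $C_{z,x}$ is tangent to $C$ at $g(z)$ for all $z$ near $z_0$.
Only one curve near $C'$ has this tangent direction, so $C_{z,x}$ does not depend on $x\in C'$.
It therefore contains an open piece of $C'$, and is equal to $C'$.
So $C'$ contains $g(z)$ for all $z$ near $z_0$, which contradicts $C\neq C'$.

Finally, the unique pointed $\theta$-curve with a general real tangent direction is real, is free, and has a real marked point.
Hence $\thP=\theta$.
\end{proof}

\begin{theorem}
\textbf{(dimension of minimal families)}
\label{thm:bound}
\\
Let $X\subset\PP^N$ be a real variety of dimension $n\geq2$ that is covered by rational curves and has a smooth real point.
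Then $\thP\leq2\thC$. Every family $F$ of degree at most $\thP$ satisfies
\[
\dim F\leq3n-3,\qquad\text{or equivalently,}\qquad k\cdot f\geq-2n.
\]
If $\dim F>2n-2$, then $F$ has degree $\thP=2\thC$.
The circles on $\Sph^n$ form a parametrized family of degree $\thP$ and dimension $3n-3$.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:double}. The last holds because $\Sph^n$ has no real lines and the planes in $\PP^{n+1}$
depend on $3n-3$ parameters. For the others we may assume that $\dim F>2n-2$.

Let $M$ be the closure of the set of two-pointed members of $F$ in the space of stable maps to $X$, and let $I\subset X\times X$ be its image.
A general $(x,y)\in I$ consists of distinct points of $X^\circ$. Let $M_{x,y}$ be a component of the fiber over $(x,y)$. Then
\begin{equation}
\label{eqn:dim}
\dim M_{x,y}=\dim F+2-\dim I>0.
\end{equation}
Let $\Delta\subset M_{x,y}$ be the closed set of broken maps. By Lemma~\ref{lem:bb}.a it meets a general linear curve section of $M_{x,y}$.
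So $\Delta$ is nonempty and $\dim\Delta\geq\dim M_{x,y}-1$.
By Lemma~\ref{lem:bb}.b, a map in $\Delta$ has two non-contracted components $\Gamma_1,\Gamma_2$ whose images contain $x,y$ respectively.
Each has degree at least $\theta$. Thus $F$ has degree $\thP=2\theta$, both components are birational onto $\theta$-curves,
and all other components are contracted.

By Lemma~\ref{lem:tan}, two general points of $X$ are not joined by a $\theta$-curve. Hence $D_x$ and $D_y$ have dimension at most $n-1$.
By stability, a map in $\Delta$ is of one of two kinds.
\begin{itemize}[topsep=0pt,itemsep=0pt]
\item
The components $\Gamma_1$ and $\Gamma_2$ meet in a node that is mapped to a point $w\neq x,y$.
By (F3), each $w\in D_x\cap D_y$ gives only finitely many such maps.
\item
The components meet in a node over $x$ or $y$, or they are joined by one contracted component that carries a marking.
Then one of the two $\theta$-curves contains both $x$ and $y$, and the other contains $x$ or $y$.
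By (F3), these maps depend on at most $n-2$ parameters.
\end{itemize}
It follows that $\dim\Delta\leq n-1$. If $\dim I\leq2n-1$, then \eqref{eqn:dim} gives $\dim F+2\leq(2n-1)+n$, as required.

If $I=X\times X$, then $y\notin D_x$. Every component of $D_y$ contains $y$, so $\dim(D_x\cap D_y)\leq n-2$, and thus $\dim\Delta\leq n-2$.
Now \eqref{eqn:dim} gives $\dim F+2\leq2n+(n-1)$, as required.
\end{proof}

\subsection{}

For the extremal case we use the following theorem of Dedieu and H\"oring \cite{DH}, which was first stated by Miyaoka \cite{Miy}:
\emph{a complex Fano manifold of dimension $n$ on which every rational curve has anticanonical degree at least $n$ is a projective space or a quadric.}

\begin{theorem}
\textbf{(characterization of the sphere)}
\label{thm:sphere}
\\
In Theorem~\ref{thm:bound}, suppose that $X=Y$ is smooth, $n\geq3$ and $\dim F=3n-3$.
Suppose also that $F$ joins two general points of $X$, and that no family of lower degree does so.
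Then $X$ is isomorphic to $\Sph^n$ over $\RR$.
\end{theorem}

\begin{proof}
We know that $h\cdot f=\thP=2\theta$ and $k\cdot f=-2n$. Let $(x,y)$ be a general pair, and now let $M_{x,y}$ denote the whole
reduced fiber of $M$. It has pure dimension $n-1$.
No rational curve of degree less than $2\theta$ contains $x$ and $y$. So each map in $M_{x,y}$ either has irreducible domain and is
birational onto its image, or is a broken map of the first kind.
In the second case each of the two components has anticanonical degree at most $n$ by (F1) and (F3), and hence exactly $n$.
These maps have no automorphisms, so there is a universal curve $\cU\to M_{x,y}$ of pure dimension $n$. It has sections $s_1,s_2$ and an
evaluation map $\varepsilon\colon\cU\to X$.

\textit{Claim 1: $\varepsilon$ is surjective, and its fibers over points $z\notin D_x\cup D_y$ are finite.}
No broken map passes through such a point $z$, so the fiber is finite by Lemma~\ref{lem:bb}.a.
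An irreducible member contains $x\notin D_y$ and $y\notin D_x$, so it is not contained in $D_x\cup D_y$.
Thus $\varepsilon$ is generically finite, and hence surjective.

\textit{Claim 2: $-k\equiv(n/\theta)\,h$.}
The pullback of $\theta k+nh$ to $\cU$ has degree zero on all components of fibers, and it is trivial on $s_1$.
It is therefore numerically trivial over every curve in $M_{x,y}$, and thus on $\cU$. Now use that $\varepsilon$ is surjective.

\textit{Claim 3: every rational curve on $X$ is free.}
The line bundle $\omega:=\omega_{\cU/M_{x,y}}(s_1+s_2)$ is trivial on each fiber, since a fiber is a chain with one marking on each end.
It is also trivial along $s_1$, by taking residues. So it is trivial. The composition
\[
\varepsilon^*\Omega_X\longrightarrow\Omega_{\cU/M_{x,y}}\longrightarrow\omega\cong\cO_{\cU}
\]
is a section $v$ of $\varepsilon^*T_X$. At an unmarked smooth point of a fiber, $v$ is the image of a nonzero tangent vector of this fiber.

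Suppose that $\gamma\colon\PP^1\to X$ admits a surjection $\lambda\colon\gamma^*T_X\to\cO(-a)$ with $a>0$, and put $z:=\gamma(0)$.
We choose $(x,y)$ general with respect to $z$. By (F2), each rational curve of degree at most $2\theta$ through $z$ and one of the points $x,y$
is very free. No $\theta$-curve is very free, so $z\notin D_x\cup D_y$.
By Claim~1 there is a point $u\in\cU$ over $z$, and it lies on a very free member of $F$.
A very free curve can be deformed so that it still passes through $z$ and has a general tangent vector there.
A small deformation remains in $F$, and it passes through a pair near $(x,y)$, which is again general.
So we may assume that $\lambda(v(u))\neq0$.

Let $B$ be a component of $\cU\times_X\PP^1$ through $(u,0)$. It has dimension at least one because $X$ is smooth,
and its fiber over $0$ is finite by Claim~1. So $B$ is a complete curve that dominates $\PP^1$.
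On $B$, the section $\lambda(v)$ is a nonzero section of a line bundle of negative degree. This contradiction proves the claim.

By Claim~3 every rational curve has degree at least $\theta$. By Claim~2, $X$ is a Fano manifold on which every rational curve has anticanonical
degree at least $n$, with equality for the $\theta$-curves. So $X$ is a quadric over $\CC$ by \cite{DH}, and the $\theta$-curves are its lines.
Since $X$ has a real point, the line bundle $\cO(1)$ is defined over $\RR$, and $X$ is a real quadric.
It contains no real line, because $\thP=2\theta$. Hence $X\cong\Sph^n$.
\end{proof}

\end{document}
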